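\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\co}{\colon\thinspace}

\title[Cobordism groups of admissible maps]
{Cobordism groups of admissible maps of manifolds with boundary
and their singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map of a manifold with boundary is admissible if it is a submersion
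near the boundary. We first identify the cobordism groups of
admissible maps, for all dimensions and all targets, with relative
homotopy groups of Thom spectra. For maps of $(n+1)$-manifolds into
$\R^n$ the group is $\fN_{n+1}\oplus\pi^s_{n-1}(\RP^\infty)$. We also
compute the oriented group and the groups of maps into the plane.
Then we show that every element of the stable homotopy quotient is
realized by a map on which all invariants coming from the universal
complex of singular fibers vanish.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact $m$-dimensional manifold, possibly with boundary,
and $N$ an $n$-dimensional manifold without boundary, where
$m\geq n\geq1$. Put $d=m-n$. A $C^\infty$ map $f\co M\to N$ is
\emph{admissible} if it is a submersion on a neighborhood of
$\partial M$. Two admissible maps $f_i\co M_i\to N$, $i=0,1$, are
\emph{admissibly cobordant} if there are a compact manifold $X$ with
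corners and a $C^\infty$ map $F\co X\to N\times[0,1]$ such that
\begin{enumerate}
\item $\partial X=M_0\cup Q\cup M_1$, where $Q$ is a cobordism between
$\partial M_0$ and $\partial M_1$ and the corners lie along
$\partial Q$,
\item $F^{-1}(N\times\{i\})=M_i$, and $F=f_i\times\id$ on a collar of
$M_i$,
\item $F$ is a submersion on a neighborhood of $Q$.
\end{enumerate}
We denote by $\A_d(N)$ the set of admissible cobordism classes, with
the addition given by disjoint union. If the maps and the cobordisms
carry orientations of $TM-f^*TN$ and $TX-F^*T(N\times[0,1])$, we
obtain $\A^{SO}_d(N)$. Requiring the maps to be generic does not
change these sets (Lemma~\ref{lem:generic}).

This relation is due to Saeki and Yamamoto \cite{SY}, who introduced
it for $d=1$ and every $n$; their notation for $\A_1(N)$ is
$Cob_{\mathcal{AS}_{\mathrm{pr}}}(N)$. They classified the singular
fibers of stable maps of $3$-manifolds with boundary into surfaces.
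Using Saeki's universal complex of singular fibers \cite{Saeki}, they
found a cohomology class $\alpha$ which gives non-trivial invariants
$\A_1(\R)\to\Z_2$ and $\A_1(S^1)\to\Z_2$. Later they proved that
$\A_1(\R)\cong\Z_2$ \cite{SY2}. Wrazidlo \cite{W} extended this to
Morse functions in all dimensions $m\geq2$: both $\A_{m-1}(\R)$ and
$\A^{SO}_{m-1}(\R)$ are $\Z_2$ for $m$ even and $\Z$ for $m$ odd.
Admissible Morin maps into higher dimensional targets have recently
been studied by Iwakura \cite{I}, but to our knowledge the cobordism
groups have not been determined for $n\geq2$.

In this paper, we express $\A_d(N)$ and $\A^{SO}_d(N)$ as homotopy
groups for all $d$ and $N$. In the codimension considered in \cite{SY}
we obtain, for every $n\geq1$,
\[
\A_1(\R^n)\cong\fN_{n+1}\oplus\pi^s_{n-1}(\RP^\infty),\qquad
\A^{SO}_1(\R^n)\cong\Omega_{n+1}\oplus\pi^s_n/J_n^{\mathrm{odd}}.
\]
Here $\fN_*$ and $\Omega_*$ are the unoriented and oriented cobordism
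groups of closed manifolds, and $J_n^{\mathrm{odd}}$ is the odd order
part of the image of the $J$-homomorphism. It is then natural to ask
whether singular fibers detect these groups, as they do for $n=1$. We
show that they do not. In every dimension, an invariant of
$\A_1(\R^n)$ which comes from the universal complex is determined by
its values on maps of closed manifolds.

Combining an $h$-principle with the Pontryagin--Thom construction is a
well-known method for singular maps of closed manifolds; see Ando
\cite{Ando} and Sadykov \cite{Sad}. Here the $h$-principle is applied
along the boundary. The resulting spectra are limits of those which
B\"okstedt, Dupont and Svane \cite{BDS} used for the vector field
problem.

The paper is organized as follows. In \S2, we give the homotopy
theoretic classification (Theorem~\ref{thm:main}). In \S3, we prove
the two formulas above (Theorems~\ref{thm:O} and \ref{thm:SO}). In
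\S4, we compute the groups for maps into the plane in all source
dimensions, and classify admissible maps of $3$-manifolds into any
surface by explicit invariants. In \S5, we study the invariants coming
from the universal complex (Theorem~\ref{thm:fibers}).

Throughout the paper, manifolds are of class $C^\infty$, and $S(f)$ is
the set of singular points of $f$. We write $\uR^k$ for a trivial
vector bundle, and $D(E)$ and $S(E)$ for the disk and sphere bundles
of a vector bundle $E$. A pointed space is identified with its
suspension spectrum, and $\pi^s_*$ denotes reduced stable homotopy. A
framing always means a stable framing.

\section{Classification of admissible maps}

In this section, we identify $\A_d(N)$ with a homotopy group.

Let us first compare our definition with that of \cite{SY}, where maps
and cobordisms are $C^0$ stable Thom maps. We call an admissible map
$f$ \emph{generic} if $f|_{\Int M}$ and $f|_{\partial M}$ are
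multi-transverse to the canonical stratification of Thom--Mather
theory \cite[Chap.~IV]{GWDL}, and the two stratifications of $N$ which
they induce are transverse to each other. This is the condition by
which that theory produces $C^0$ stable Thom maps. In the nice
dimensions it is equivalent to $C^\infty$ stability; for $d=1$ this
covers both maps and cobordisms when $n\leq6$. Outside the nice
dimensions, we take ``stable'' in the definition of \cite{SY} to mean
generic.

\begin{lem}\label{lem:generic}
The sets $\A_d(N)$ and $\A_d^{SO}(N)$ do not change if all maps and
cobordisms are required to be generic.
\end{lem}

\begin{proof}
Admissibility is an open condition. Hence nearby admissible maps are
homotopic through admissible maps, and the track of such a homotopy is
a cobordism. Since $S(f)$ is disjoint from $\partial M$, we can perturb
$f|_{\partial M}$ independently of the germ of $f$ along $S(f)$. So
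generic maps are dense by the multi-jet transversality theorem. A
cobordism between generic maps is already generic over a neighborhood
of $N\times\{0,1\}$, and the relative form of the same theorem makes
it generic without changing it near the ends.
\end{proof}

Let $T_d$ be the Thom spectrum of the virtual bundle $\uR^d-\gamma_d$
over $BO(d)$, where $\gamma_d$ is the universal bundle. Thus
$T_d=\Sigma^dMTO(d)$ in the notation of \cite{GMTW}, and
$T_\infty\simeq MO$. Using the orientation double cover of $BO(d)$, we
get $T_d^{SO}$ and $T^{SO}_\infty\simeq MSO$. Put
\[
Y_d=T_\infty/T_d,\qquad Y_d^{SO}=T_\infty^{SO}/T_d^{SO}.
\]
These spectra are $d$-connected. Let $N^\nu$ be the Thom spectrum of
$\uR^n-TN$ over $N$.

\begin{thm}\label{thm:main}
For every $d\geq0$ and every manifold $N$ of dimension $n\geq1$
without boundary, there are isomorphisms
\[
\A_d(N)\cong\pi_{n+d}(Y_d\wedge N^\nu),\qquad
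\A^{SO}_d(N)\cong\pi_{n+d}(Y^{SO}_d\wedge N^\nu).
\]
In particular, $\A_d(\R^n)\cong\pi_{n+d}(Y_d)$ and
$\A^{SO}_d(\R^n)\cong\pi_{n+d}(Y^{SO}_d)$.
\end{thm}

We use the following local form of the submersion theorem.

\begin{prop}[Phillips \cite{Ph}, Gromov; see {\cite[\S7.2]{EM}}]
\label{prop:h}
Let $V$ and $W$ be manifolds without boundary, $A\subset V$ a
polyhedron of positive codimension, and $B\subset A$ a subpolyhedron.
Let $\Phi\co TV\to TW$ be a fiberwise surjective bundle map, defined
near $A$, which is the differential of a map near $B$. Then, on a
smaller neighborhood of $A$, $\Phi$ is homotopic to the differential
of a submersion, through fiberwise surjective bundle maps which agree
with $\Phi$ near $B$.
\end{prop}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
A \emph{formal admissible map} consists of a compact $m$-manifold $M$,
a continuous map $f\co M\to N$, a $d$-plane bundle $\xi$ over
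$\partial M$, and a stable isomorphism
\[
\phi\co TM|_{\partial M}\cong\xi\oplus f^*TN.
\]
A cobordism between two of them consists of a manifold $X$ as in
\S1, a continuous map $F\co X\to N$, a $d$-plane bundle $\Xi$ over
$Q$, and a stable isomorphism
$\Phi\co TX|_Q\cong\Xi\oplus F^*TN\oplus\uR$, which extend the given
data. The cobordism classes form the relative bordism group of
$(BO\times N,BO(d)\times N)$ for the tangential structure given by the
sum of the universal bundle and $TN$. By the Pontryagin--Thom theorem
\cite[Chap.~II]{Stong}, this group is $\pi_m(Y_d\wedge N^\nu)$. An
admissible map gives a formal one with $\xi=\ker df|_{\partial M}$,
and similarly for cobordisms. So we have an additive map
$\A_d(N)\to\pi_m(Y_d\wedge N^\nu)$, and we show that it is bijective.

Since $O/O(r)$ is $(r-1)$-connected, a stable isomorphism between
$r$-plane bundles over a complex of dimension less than $r$ is
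homotopic to a genuine isomorphism. This also holds relative to a
subcomplex on which it is already genuine.

Let $(M,f,\xi,\phi)$ be a formal admissible map. As
$\dim\partial M=m-1$, we may assume that $\phi$ is genuine. It then
gives a fiberwise surjective map $TM|_{\partial M}\to TN$ over $f$
with kernel $\xi$. Attach an outer collar to $M$, and apply
Proposition~\ref{prop:h} with $A=\partial M$ and $B=\emptyset$. The
homotopy of the underlying maps extends over $M$, and we can smooth
the final map without changing it near $\partial M$. The result is an
admissible map whose formal data are homotopic, hence cobordant, to
the given data. This proves surjectivity.

Suppose that admissible maps $f_0$ and $f_1$ are formally cobordant by
$(X,F,\Xi,\Phi)$. After a homotopy, we may assume that these data are
pulled back from those of $f_i$ on a collar of $M_i$. Choose a
function $t\co X\to[0,1]$ with $t^{-1}(i)=M_i$ which is the collar
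coordinate near $M_0\cup M_1$. As $\dim Q=m$ and $TX$ has rank $m+1$,
we may make $\Phi$ genuine without changing it near $\partial Q$. It
then gives a fiberwise surjective map $TX|_Q\to T(N\times[0,1])$ over
$(F,t)$, which is the differential of $(F,t)$ near $\partial Q$.
Attach an outer collar along $\Int Q$. Apply Proposition~\ref{prop:h}
with $W=N\times(0,1)$, with $A$ the complement in $Q$ of a thin open
collar of $\partial Q$, and with $B=\partial A$. Extend the homotopy
over $X\setminus(M_0\cup M_1)$, as a homotopy of maps into $W$ which
is constant near $M_0\cup M_1$, and smooth the final map. This gives
an admissible cobordism between $f_0$ and $f_1$, and proves
injectivity.

In the oriented case $\xi$ and $\Xi$ are oriented, and the argument is
the same.
\end{proof}

The theorem gives the exact sequence
\begin{equation}\label{eq:les}
\pi_m(T_d)\longrightarrow\fN_m\longrightarrow\A_d(\R^n)
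\overset{\bd}{\longrightarrow}\pi_{m-1}(T_d)\longrightarrow\fN_{m-1}.
\end{equation}
The second map sends a closed manifold to any map of it into $\R^n$.
The \emph{boundary class} $\bd(f)$ is represented by $\partial M$
together with the splitting $TM|_{\partial M}\cong\ker df\oplus\uR^n$.

We will also use the cofibration
\begin{equation}\label{eq:cof}
T_{d-1}\longrightarrow T_d\longrightarrow\Sigma^dBO(d)_+
\end{equation}
of \cite[Proposition~3.1]{GMTW}, which has the following geometric
meaning. An element of $\pi_{k+d}(T_d/T_{d-1})$ is represented by a
compact $(k+d)$-manifold $W$, a $d$-plane bundle $\eta$ over $W$, a
stable isomorphism $TW\cong\eta\oplus\uR^k$, and a nowhere zero
section of $\eta|_{\partial W}$. The corresponding element of
$\pi^s_k(BO(d)_+)$ is the zero set of a transverse extension of the
section, with the restriction of $\eta$. Thus the connecting
homomorphism
\[
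\delta\co\pi_k^s(BO(d)_+)\to\pi_{k+d-1}(T_{d-1})
\]
sends a $d$-plane bundle $E$ over a closed framed manifold $P$ to
$S(E)$, with its tangent bundle along the fibers. We write
$\delta(P,E)$ for this class.

\begin{cor}\label{cor:odd}
If $d$ is odd, then $\A_d(\R^n)$ is a finite $2$-group. If $d$ is
even, then
\[
\A_d(\R^n)[1/2]\cong\pi^s_{n-1}(BO(d)_+)[1/2].
\]
In the latter case, the rank of $\A_d(\R^n)$ is the number of
partitions of $(n-1)/4$ into parts at most $d/2$, and is zero unless
$n\equiv1\pmod4$.
\end{cor}

\begin{proof}
The groups are finitely generated, and \eqref{eq:les} gives
$\A_d(\R^n)[1/2]\cong\pi_{m-1}(T_d)[1/2]$. For $d$ odd, the central
element $-1\in O(d)$ reverses the orientation. So
$H_*(T_d;\Z[1/2])=0$, and $T_d[1/2]$ is contractible. For $d$ even,
\eqref{eq:cof} then gives the well-known equivalence
$T_d[1/2]\simeq\Sigma^dBO(d)_+[1/2]$. Finally,
$H^*(BO(d);\mathbb{Q})=\mathbb{Q}[p_1,\dots,p_{d/2}]$.
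\end{proof}

\section{Maps of codimension $-1$}

In this section, we compute the groups for maps of $(n+1)$-manifolds
into $\R^n$.

The transfer of the universal double cover is a stable map
$\RP^\infty_+\simeq S^0\vee\RP^\infty\to S^0$, whose components we
write as $(2,\lambda)$. The Kahn--Priddy theorem \cite{KaP} states
that, for $k\geq1$, the map $\lambda_*$ is a split surjection of the
finite $2$-group $\pi^s_k(\RP^\infty)$ onto the $2$-primary part of
$\pi^s_k$. The next lemma is a known consequence; compare \cite{RW}.

\begin{lem}\label{lem:T1}
For $n\geq1$, we have $\pi_n(T_1)\cong\pi^s_{n-1}(\RP^\infty)$. In
particular, $\pi_1(T_1)=0$.
\end{lem}

\begin{proof}
For $d=1$, the homomorphism $\delta$ is the transfer
$\pi^s_k\oplus\pi^s_k(\RP^\infty)\to\pi^s_k$. It is onto for $k\geq1$,
by the Kahn--Priddy theorem at the prime $2$ and by its first
component at odd primes. Hence $\pi_n(T_1)$ is its kernel in degree
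$k=n-1$. For $k=0$ the kernel is zero. For $k\geq1$ it consists of the
pairs $(z,y)$ with $2z+\lambda_*y=0$. Here $z$ can be any $2$-primary
element, and no other. Using a section of $\lambda_*$, we see that the
kernel is isomorphic to
$(\pi_k^s)_{(2)}\oplus\ker\lambda_*\cong\pi_k^s(\RP^\infty)$.
\end{proof}

\begin{thm}\label{thm:O}
For every $n\geq1$, the sequence
\[
0\longrightarrow\fN_{n+1}\longrightarrow\A_1(\R^n)
\overset{\bd}{\longrightarrow}\pi_n(T_1)\longrightarrow0
\]
is split exact. Hence
$\A_1(\R^n)\cong\fN_{n+1}\oplus\pi^s_{n-1}(\RP^\infty)$.
\end{thm}

\begin{proof}
Let $U$ denote the mod $2$ Thom class. We have
$H^*(T_1;\Z_2)=U\cdot\Z_2[w_1]$ and $\Sq U=U(1+w_1)^{-1}$. So
$H^j(T_1;\Z_2)$ is spanned by $\Sq^jU$ for every $j\geq0$. By Thom's
theorem \cite[Chap.~VI]{Stong}, $H^*(T_\infty;\Z_2)$ is free over the
Steenrod algebra on $U$ and on classes $u_i$ of positive degrees
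$j_i$. Adding $\Sq^{j_i}U$ to $u_i$ if necessary, we may assume that
every $u_i$ restricts to zero on $T_1$. This basis gives an
equivalence
\[
T_\infty\simeq H\Z_2\vee K,\qquad
K=\bigvee_i\Sigma^{j_i}H\Z_2\simeq\prod_i\Sigma^{j_i}H\Z_2,
\]
for which the component $T_1\to K$ is null-homotopic. Therefore
$Y_1\simeq(H\Z_2/T_1)\vee K$. For $n\geq1$, we have
$\fN_{n+1}=\pi_{n+1}(K)$, and the connecting homomorphism
$\pi_{n+1}(H\Z_2/T_1)\to\pi_n(T_1)$ is an isomorphism. Now apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:T1}.
\end{proof}

Since $T_1^{SO}=S^0$, the oriented group is the cobordism group of
oriented manifolds with framed boundary. Its structure follows from
the work of Conner and Floyd.

\begin{thm}\label{thm:SO}
For every $n\geq1$, there is an exact sequence
\[
0\longrightarrow\Omega_{n+1}\longrightarrow\A^{SO}_1(\R^n)
\longrightarrow\pi^s_n\longrightarrow0,
\]
and $\A_1^{SO}(\R^n)\cong\Omega_{n+1}\oplus\pi^s_n/J_n^{\mathrm{odd}}$
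as an abstract group.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, the group is $G=\pi_{n+1}(MSO/S^0)$.
Localized at $2$, the spectrum $MSO$ is a wedge of $H\Z_{(2)}$ and a
connected spectrum \cite[Chap.~IX]{Stong}, and the unit maps into the
first summand. Away from $2$, the ring $\Omega_*$ is torsion free and
concentrated in degrees divisible by $4$. So $\pi_k^s\to\Omega_k$ is
zero for $k>0$. The sequence is therefore exact, and it splits at $2$.

As $G$ is finitely generated, it remains to find its odd torsion. We
invert $2$ from now on. If $4\nmid n+1$, then $\Omega_{n+1}$ and
$J_n^{\mathrm{odd}}$ vanish and we are done. Let $4\mid n+1$. The
torsion of $G$ injects into $\pi^s_n$. For a spectrum $E$ under $S^0$,
let $I(E)\subset\pi_n^s$ be the image of the torsion of
$\pi_{n+1}(E/S^0)$. The maps $MSp\to MU\to MSO$ give
$I(MSp)\subset I(MU)\subset I(MSO)$. Their composition is an
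equivalence, so the three groups coincide.

An element of $\pi_{n+1}(MU/S^0)$ is torsion if and only if its Chern
numbers vanish. By \cite[\S\S15--16]{CF}, a stably complex manifold
with framed boundary has the Chern numbers of a closed one if and only
if its Todd genus is integral, and this genus modulo $\Z$ is the
complex $e$-invariant of the boundary. Thus $I(MU)=\ker e$. Finally,
$\pi_n^s=J_n^{\mathrm{odd}}\oplus\ker e$ away from $2$ by Adams
\cite{Adams}.
\end{proof}

With the values of $\pi^s_*(\RP^\infty)$ found by Liulevicius
\cite{L}, we get the following table.
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\A_1(\R^n)&\Z_2&\Z_2&\Z_2^3&\Z_2\oplus\Z_8&\Z_2^4&\Z_2&\Z_2^6&
\Z_2^4\oplus\Z_{16}\\
\A_1^{SO}(\R^n)&\Z_2&\Z_2&\Z\oplus\Z_8&\Z_2&0&\Z_2&
\Z^2\oplus\Z_{16}&\Z_2^4
\end{array}
\]

\section{Maps into curves and surfaces}

In this section, we treat targets of dimension at most two and sources
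of arbitrary dimension.

Let $f\co M\to N$ be a generic admissible map into a surface. Then
$S(f)$ is a closed $1$-manifold in $\Int M$, consisting of fold points
and cusps. Put
\[
\alpha(f)=f_*[S(f)]\in H_1(N;\Z_2),\qquad
\omega(f)=\langle w_1(M),[S(f)]\rangle\in\Z_2.
\]
Thus $\omega(f)$ is the parity of the number of components of $S(f)$
along which $M$ is non-orientable. For $d=1$, $\alpha(f)$ is the class
given by the cocycle $\alpha$ of \cite{SY}, which is the sum of the
codimension one fibers containing an interior singular point.

For a generic cobordism $F$, the set $S(F)$ is a compact surface, the
closure of the set of cusps is a compact $1$-manifold, and both are
disjoint from $Q$. So $\alpha(f)$, $\omega(f)$ and the parity of the
number of cusps are admissible cobordism invariants.

\begin{thm}\label{thm:low}
Let $m$ be the dimension of the source.
\begin{enumerate}
\item For $m\geq2$ and $N=\R$ or $S^1$, both $\A_{m-1}(N)$ and
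$\A^{SO}_{m-1}(N)$ are isomorphic to $\Z_2$ for $m$ even and to $\Z$
for $m$ odd.
\item For $m\geq2$, the group $\A_{m-2}(\R^2)$ is isomorphic to $\Z_2$
for $m$ odd and to $\Z_2\oplus\Z_2$ for $m$ even. The isomorphism is
given by $\omega$, together with the parity of the number of cusps
when $m$ is even.
\item For $m\geq3$, the group $\A^{SO}_{m-2}(\R^2)$ is isomorphic to
$\Z_4$, $0$, $\Z_2\oplus\Z_2$ or $\Z_2$ according as $m\equiv0,1,2$ or
$3\pmod4$.
\end{enumerate}
\end{thm}

For $N=\R$, part (1) is Wrazidlo's theorem \cite{W}. Low dimensional
homotopy groups of the spectra $T_{d+r}/T_d$ are computed in
\cite{BDS}; we give a direct calculation of the two groups that we
need.

\begin{proof}
Put $k=d+1$, and let $Y$ be $Y_d$ or $Y_d^{SO}$. We have to compute
$\pi_k(Y)$ and $\pi_{k+1}(Y)$. Indeed, $\pi_{k-1}(Y)=0$, so $\R$ and
$S^1$ give the same group.

After inverting $2$, we have $\pi_{k+1}(Y)=0$, while $\pi_k(Y)$ is
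$\Z[1/2]$ for $k$ odd and zero for $k$ even. For $Y_d$ this follows
from Corollary~\ref{cor:odd}. For $Y_d^{SO}$ it follows from the
Hurewicz theorem, since the cohomology of $BSO(d)$ over $\Z[1/2]$ is
the polynomial ring on the Pontryagin classes and, for $d$ even, the
Euler class in place of the top Pontryagin class.

Now localize at $2$. The cohomology $H^*(Y;\Z_2)$ is $U$ times the
ideal $(w_k,w_{k+1},\dots)$, where $w_1=0$ in the oriented case. From
$\Sq U=Uw^{-1}$ and the Wu formula, we get
\begin{align*}
\Sq^1(Uw_k)&=(k-1)Uw_{k+1},\\
\Sq^1(Uw_{k+1})&=kUw_{k+2},\\
\Sq^1(Uw_1w_k)&=U\bigl(w_1^2w_k+(k-1)w_1w_{k+1}\bigr),\\
\theta:=\Sq^2(Uw_k)&=U\bigl(w_1w_{k+1}+e\,w_{k+2}\bigr),
\qquad e=\tbinom{k-1}{2}.
\end{align*}
So $\ker\Sq^1=\operatorname{im}\Sq^1$ in degree $k+1$. By the
Bockstein spectral sequence, $\pi_k(Y)=H_k(Y)$ is $\Z_2$ for $k$ even
and $\Z_{(2)}$ for $k$ odd, which proves (1). For the same reason,
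$H_{k+1}(Y)$ is an elementary abelian $2$-group whose rank is that of
$\Sq^1$ on $H^{k+1}(Y;\Z_2)$. Hence a class in $H^{k+2}(Y;\Z_2)$
vanishes on all integral homology classes if and only if it lies in
the image of $\Sq^1$. Consider Whitehead's exact sequence
\[
H_{k+2}(Y)\longrightarrow H_k(Y)\otimes\Z_2\longrightarrow
\pi_{k+1}(Y)\longrightarrow H_{k+1}(Y)\longrightarrow0,
\]
whose first map is the evaluation of $\theta$.

In the unoriented case, $\theta$ is not in the image of $\Sq^1$. So
$\pi_{k+1}(Y)\cong H_{k+1}(Y)$, which is $\Z_2$ for $k$ even and
$\Z_2\oplus\Z_2$ for $k$ odd. Here $m=k+1$. To see that the stated
invariants are complete, it suffices to realize their values. Let $M$
be the mapping torus of a reflection of $D^{m-1}$. The function
$|w|^2$ on the fibers gives an admissible map of $M$ onto an annulus
in $\R^2$, which we make generic near $\partial M$. It has $\omega=1$
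and no cusps. For $m$ even, a stable map $\RP^m\to\R^2$ has an odd
number of cusps by Thom \cite{Thom}. This proves (2).

In the oriented case with $k$ even, we have $H_{k+1}(Y)=0$ and
$\theta=eUw_{k+2}$. So $\pi_{k+1}(Y)$ is zero for $e$ odd and $\Z_2$
for $e$ even. For $k$ odd, a minimal cell structure of $Y$ has
$(k+1)$-skeleton $S^k\vee S^{k+1}$, with
$\pi_{k+1}=\Z_2\oplus\Z_{(2)}$. Since $\theta=e\Sq^1(Uw_{k+1})$, the
attaching maps of the $(k+2)$-cells generate the subgroup spanned by
$(e,2)$. The quotient is $\Z_4$ for $e$ odd and $\Z_2\oplus\Z_2$ for
$e$ even. As $e$ is odd exactly when $k\equiv0,3\pmod4$, we obtain
(3).
\end{proof}

For the maps whose fibers are classified in \cite{SY}, we can allow
any target.

\begin{cor}\label{cor:surface}
For every connected surface $N$ without boundary,
\[
(\alpha,\omega)\co\A_1(N)\to H_1(N;\Z_2)\oplus\Z_2
\]
is an isomorphism. Every class contains a stable map without singular
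fibers of codimension two.
\end{cor}

\begin{proof}
By passing to a direct limit, we may assume that $N$ is the interior
of a compact surface. We have $\pi_2(Y_1)\cong\pi_3(Y_1)\cong\Z_2$. So
Theorem~\ref{thm:main} and the Atiyah--Hirzebruch spectral sequence
show that $\A_1(N)$ has at most $2|H_1(N;\Z_2)|$ elements. It remains
to realize every value of $(\alpha,\omega)$ by a stable map without
fibers of codimension two.

Represent a class in $H_1(N;\Z_2)$ by disjoint embedded circles. The
Morse function $s_1^2-s_3^2$ on $\RP^2=S^2/\{\pm1\}$ has critical
values $-1,0,1$, and changes its sign when $s_1$ and $s_3$ are
interchanged. So it defines a stable map of an $\RP^2$-bundle over
each circle into a thin tubular neighborhood of that circle, whether
the circle is two-sided or one-sided. The singular values form
disjoint embedded curves, and $\alpha$ is the given class.

The function $s^2+(t-1/2)^2$ on $D^2$ is stable and invariant under
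$s\mapsto-s$. It defines a stable map of the solid Klein bottle onto
an annulus in a small disk in $N$, whose singular fibers lie over
three concentric circles. This map has $(\alpha,\omega)=(0,1)$. Adding
it if necessary, away from the previous images, we get the required
value of $\omega$.
\end{proof}

\section{Universal complex}

In this section, we put $d=1$ and study the invariants which come from
singular fibers.

We recall what we need from \cite{Saeki} and \cite[\S4]{SY}. The
\emph{fiber} of $f$ over $q$ is the germ of $f$ along $f^{-1}(q)$. A
\emph{cochain} of degree $\kappa$ is a $\Z_2$-valued function $c$ on
the $C^0$ equivalence classes of codimension $\kappa$ fibers of
admissible stable maps of $(n+2)$-manifolds into $(n+1)$-manifolds. It
is a \emph{cocycle} if, for every fiber of codimension $\kappa+1$, the
sum of its values over the locally adjacent strata of codimension
$\kappa$ is zero. For a stable admissible map $f\co M^{n+1}\to N^n$,
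let $c(f)\subset N$ be the closure of the set of points over which the
fiber, after suspension, has value $1$. If $c$ is a cocycle and
$\kappa>0$, then $[c(f)]\in H_{n-\kappa}(N;\Z_2)$ is an admissible
cobordism invariant. We call it a \emph{singular fiber invariant}.

The $C^0$ equivalence is the finest relation allowed in \cite{SY}, so
these invariants include those obtained from coarser relations, such
as equivalence modulo two regular fibers. For $N=\R^n$, only the
degree $\kappa=n$ matters. The invariant is then a homomorphism
$\A_1(\R^n)\to\Z_2$, since the images of two maps can be translated
apart.

\begin{cor}
For admissible maps of $3$-manifolds into a connected surface,
$\alpha$ is the only non-zero singular fiber invariant. In particular,
$\omega$ is not detected.
\end{cor}

\begin{proof}
Evaluate a cocycle on the representatives constructed for
Corollary~\ref{cor:surface}. In degree two the result is zero. In
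degree one, the solid Klein bottle contributes a cycle in a disk. The
fibers of the function on $\RP^2$ over $\pm1$ are equivalent, so their
contributions cancel in homology. Hence the invariant is $\alpha$
times the value of the cocycle on the fiber over $0$.
\end{proof}

In higher dimensions there is no list of singular fibers to work with.
Nevertheless, we have the following.

\begin{thm}\label{thm:fibers}
Let $n\geq2$. Every element of
$\pi_n(T_1)\cong\pi^s_{n-1}(\RP^\infty)$ is the boundary class of a
$C^\infty$ stable admissible map $g\co M^{n+1}\to\R^n$ such that
$c(g)$ consists of an even number of points for every cocycle $c$ of
degree $n$.
\end{thm}

For the proof, we first represent the boundary classes by circle
bundles with a finite structure group.

\begin{lem}\label{lem:split}
For $n\geq2$, every element of $\pi_n(T_1)$ has the form
$\delta(P,L_1\oplus L_2)$, where $L_1$ and $L_2$ are line bundles over
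a closed framed $(n-1)$-manifold $P$.
\end{lem}

\begin{proof}
We use two results on the filtration $D(0)\to D(1)\to\cdots$ of
$H\Z_2$ defined by Mitchell and Priddy \cite{MP}, with all spectra
completed at $2$. By the mod $2$ Whitehead conjecture, proved by Kuhn
and Priddy \cite[Theorem~1.1 and Corollary~1.2]{KuP}, the map
$D(1)\to D(2)$ is zero on homotopy groups of positive degree. By
Kashiwabara and Zare \cite[\S\S2 and 4]{KZ}, there are maps
$D(j)\to T_j$ compatible with the filtrations, and $D(1)\to T_1$ is an
equivalence. Since $\pi_n(T_1)$ is a finite $2$-group, it follows that
$\pi_n(T_1)\to\pi_n(T_2)$ is zero. By \eqref{eq:cof}, every element of
$\pi_n(T_1)$ is thus $\delta(P,E)$ for some $2$-plane bundle $E$.

To split $E$, we replace disks by M\"obius bands. This is a geometric
form of the stable splitting of $BO(2)$ due to Mitchell and Priddy
(see \cite[\S4]{KZ}). Let $\ell$ be the tautological line bundle over
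the projectivization of $E$, and put $W=D(\ell)$. Then $W\to P$ is a
bundle of M\"obius bands with $\partial W=S(E)$. Its tangent bundle
$\eta$ along the fibers is the sum of the pull-backs of $\ell$ and of
the tangent bundle along the projective lines. With the outward normal
section, $(W,\eta)$ represents an element of $\pi_{n+1}(T_2/T_1)$
whose boundary is $\delta(P,E)$. If $Z$ is the zero set of a
transverse extension of the section, then
$\delta(P,E)=\delta(Z,\eta|_Z)$, and $\eta|_Z$ is a sum of two line
bundles.
\end{proof}

Consider the following functions on the unit disk $D^2$:
\[
h_0=s^2+t^2,\qquad h_1=s^2-t^2,\qquad h_2=s^2+(t-1/2)^2.
\]
Let $(P,L_1,L_2)$ be as in the lemma, and put $E=L_1\oplus L_2$. By
Hirsch's theorem (see \cite{EM}), the framing of $P$ is induced by an
immersion $j\co P\times(-3,3)\to\R^n$. Using $s$ and $t$ as the fiber
coordinates of $L_1$ and $L_2$, we define admissible maps
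\[
g_i\co D(E)\to\R^n,\qquad g_i(w)=j(p,h_i(w))\quad\text{for }w\in D(E_p).
\]
The map $g_2$ is defined only when $L_2$ is trivialized. With a
suitable orientation of $\R^n$, we have $\bd(g_0)=\delta(P,E)$. We
also have $\bd(g_2)=\delta(P,E)$, because the functions $s^2+(t-r)^2$,
$0\leq r\leq1/2$, give a homotopy through admissible maps.

\begin{lem}\label{lem:families}
For $n\geq2$, every element of $\pi_n(T_1)$ is
$\bd(g_1\sqcup g_2)$, where $g_1$ is associated with a triple
$(P,L_1,L_2)$, $g_2$ is associated with a triple $(P',L',\uR)$, and
the framed manifolds $P$, $S(L_1)$, $S(L_2)$ and $P'$ are all
null-cobordant.
\end{lem}

\begin{proof}
Let $G$ be the framed cobordism group of triples $(P,L_1,L_2)$. The
automorphism $-1$ of $L_2$, extended by the identity on a
complementary bundle, is an automorphism of a trivial bundle over $P$.
Changing the framing of $P$ by it defines an involution $\tau$ of $G$.

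Put $\sigma=\id\oplus(-\id)\co E\to E$. Then
$\nabla h_1=\sigma\nabla h_0$. So, if we identify the kernels of
$dg_0$ and $dg_1$ along $S(E)$ by $\sigma$, the two splittings of
$TP\oplus E$ which define $\bd(g_0)$ and $\bd(g_1)$ differ by
$\id\oplus\sigma$. Stably, a rotation of $L_2\oplus L_2$ moves this
automorphism to the trivial summand. Hence $\bd(g_1)=\delta\tau\zeta$,
where $\zeta\in G$ is the class of the triple.

By Lemma~\ref{lem:split}, the given element is $\delta\tau\zeta$ for
some $\zeta\in G$. Let $r_1$ and $r_2$ be the commuting idempotents of
$G$ which replace $L_1$ and $L_2$, respectively, by a trivial bundle.
Put $\zeta'=(1-r_1)(1-r_2)\zeta$, and let $(P,L_1,L_2)$ represent
$\zeta'$. Since $r_1\zeta'=r_2\zeta'=0$, both $(P,L_1)$ and $(P,L_2)$
are null-cobordant. So are $P$, $S(L_1)$ and $S(L_2)$.

The class $\zeta-\zeta'$ is a sum of triples in which one of the two
line bundles is trivial, and $\tau$ does not change the bundles. Thus
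$\delta\tau(\zeta-\zeta')=\delta(P',L'\oplus\uR)$ for some $(P',L')$.
Now $\delta(P',\uR^2)$ is the product of $[P']\in\pi^s_{n-1}$ with an
element of $\pi_1(T_1)=0$. We may therefore add the negative of $P'$,
with trivial bundles, and assume that $P'$ is null-cobordant.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:fibers}}]
Take $g_1\sqcup g_2$ as in Lemma~\ref{lem:families}. The function
$h_1$ has an interior saddle, whose level set is a cross with four
ends on the boundary. It also has two maxima and two minima on the
boundary, each of which is isolated in its level set. The function
$h_2$ has an interior minimum, a level circle tangent to the boundary,
and a maximum on the boundary. Thus only the following components of
fibers occur.
\[
\begin{array}{c|l|c|c}
\text{symbol}&\text{level set}&\text{name in \cite{SY}}&
\text{nearby level sets}\\ \hline
a&\text{regular circle}&&\\
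b&\text{regular arc}&&\\
x&\text{interior point}&\widetilde{\mathrm{bI}}^2&\emptyset,\ a\\
y&\text{boundary point}&\widetilde{\mathrm{bI}}^6&\emptyset,\ b\\
u&\text{cross}&\widetilde{\mathrm{bI}}^5&b^2,\ b^2\\
v&\text{circle tangent to the boundary}&\widetilde{\mathrm{bI}}^7&a,\ b
\end{array}
\]
The singular values of types $x$, $y$, $u$ and $v$ form co-oriented
immersed hypersurfaces in $\R^n$, whose framed source manifolds are
\begin{equation}\label{eq:sheets}
P',\qquad P'\sqcup S(L_1)\sqcup S(L_2),\qquad P,\qquad P',
\end{equation}
respectively. Using bump functions on $D^2$ which are constant near
the critical points, we can change the critical values by arbitrary
small functions on these manifolds. We do so in such a way that all
the sheets are in general position. The resulting map $g$ is
$C^\infty$ stable and has the given boundary class. Each component of
a level set of $g$ still belongs to the table.

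Let $R=\Z_2[a,b,x,y,u,v]$, graded so that $a$ and $b$ have degree $0$
and the other variables have degree $1$. A monomial of degree $\kappa$
describes a fiber of codimension $\kappa$, namely the disjoint union of
the corresponding components in general position. Each fiber of $g$ is
of this form. Define a derivation $\partial$ of $R$ by
\[
\partial a=\partial b=\partial u=0,\qquad\partial x=1+a,\qquad
\partial y=1+b,\qquad\partial v=a+b.
\]
Then $\partial^2=0$. A fiber described by a monomial $\mu$ of degree
$\kappa$ is adjacent to $2\kappa$ local strata of codimension
$\kappa-1$. They are obtained by replacing one singular component by
one of its two nearby level sets, so their sum is $\partial\mu$. A
cocycle $c$ of degree $n$ therefore defines a linear form on $R_n$
which vanishes on $\partial R_{n+1}$.

Let $z\in R_n$ be the sum of the monomials describing the fibers of
$g$ over the $n$-fold points of the hypersurfaces. The number of
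points of $c(g)$ modulo two is the value of $c$ on $z$. So it suffices
to prove that $z$ is a boundary. It is a cycle, since the strata of
codimension $n-1$ are circles and arcs, and each arc has two ends.

As a complex,
\[
R=\Z_2[1+a,x]\otimes\Z_2[1+b,y]\otimes\Z_2[u,\,v+x+y],
\]
where $\partial$ vanishes on the last factor. Hence
$H_*(R)=\Z_2[x^2,y^2,u,\,v+x+y]$. The substitution $a=b=1$ is a chain
map from $R$ to $\Z_2[x,y,u,v]$ with the zero differential, and the
formula shows that it is injective on homology. Thus we have only to
show that $z$ vanishes under this substitution. In other words, for
each prescribed number of sheets of each of the four types, the number
of $n$-fold points must be even.

The framed manifolds \eqref{eq:sheets} are null-cobordant. By the
relative form of Hirsch's theorem, each of the four hypersurfaces
bounds a compact immersed hypersurface in $\R^n\times[0,1)$ (see
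\cite{Wells}). Put these in general position. Their $n$-fold points
with the prescribed types of sheets form a compact immersed
$1$-manifold, whose boundary is the set of points to be counted. This
completes the proof.
\end{proof}

\begin{cor}\label{cor:final}
For every $n\geq1$, a singular fiber invariant of $\A_1(\R^n)$ which
vanishes on all maps of closed manifolds is identically zero. Hence
there are at most $\dim_{\Z_2}\fN_{n+1}$ linearly independent such
invariants. They fail to determine the admissible cobordism class
whenever $\pi^s_{n-1}(\RP^\infty)\neq0$, in particular for
$n=2,3,5,7$ and for every $n$ divisible by $4$.
\end{cor}

\begin{proof}
For $n=1$, we have $\A_1(\R)=\fN_2$ by Theorem~\ref{thm:O}. For
$n\geq2$ and an admissible map $f$, take $g$ as in
Theorem~\ref{thm:fibers} with $\bd(g)=\bd(f)$. Then $[f]-[g]$ is
represented by a map of a closed manifold by \eqref{eq:les}, and all
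the invariants vanish on $g$. If $\bd(g)\neq0$, then $[g]\neq0$.
Finally, for $4\mid n$ the image of $J$ in $\pi^s_{n-1}$ has even
order, so $\pi^s_{n-1}(\RP^\infty)\neq0$ by the Kahn--Priddy theorem.
\end{proof}

\begin{rem}
The bound in Corollary~\ref{cor:final} is attained for $n=1$ and $2$,
but not for $n=3$. Let $L_1$ and $L_2$ be line bundles over a torus
embedded in $\R^3$, whose first Stiefel--Whitney classes $a_1$ and
$a_2$ generate its first cohomology. Let $M$ be the projectivization
of $L_1\oplus L_2\oplus\uR$, with tautological class $t$. Then
$t(t+a_1)(t+a_2)=0$ and $w_1(M)=t+a_1+a_2$, so
$w_1(M)^4=a_1a_2t^2\neq0$. On the other hand, the function
$s_1^2-s_3^2$ on the fibers gives a stable map $M\to\R^3$ whose
singular values form three disjoint tori. All singular fiber
invariants vanish on this map.
\end{rem}

\begin{rem}
Two questions are not settled here. We do not determine, for general
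$n$, which Stiefel--Whitney numbers of closed manifolds are singular
fiber invariants. Also, for $d\geq2$ and $n\geq3$,
Theorem~\ref{thm:main} identifies the $2$-primary part of
$\A_d(\R^n)$ with a homotopy group, but we have no closed formula for
it.
\end{rem}

\end{document}
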